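\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\git}{/\!\!/}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\cc}[1]{\overline{#1}}

\title{On Orbifold Criteria for Linear Symplectic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the symplectic quotient of a unitary representation of an arbitrary compact Lie group is diffeomorphic to an orbifold if and only if the representation is polar and the algebra of regular functions on the quotient is integrally closed. For tori and for cotangent lifted representations, the second condition follows from the first. In particular, a toric quotient is an orbifold exactly when the cone of its weight matrix is generated by pairwise orthogonal vectors. Along the way we show that symplectomorphic linear symplectic quotients are graded regularly symplectomorphic, and that the Hilbert series and the stratification depend only on the smooth structure.
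\end{abstract}

\section{Introduction}

Let $G\to\operatorname U(V)$ be a unitary representation of a compact Lie group, with homogeneous quadratic moment map $J\colon V\to\g^*$ and zero fibre $Z=J^{-1}(0)$. The \emph{linear symplectic quotient} $M_0=Z/G$ carries a Poisson algebra $\mathcal C^\infty(M_0)$ of smooth functions, which contains the graded algebra $\R[M_0]$ of regular functions. By the work of Sjamaar and Lerman~\cite{SL}, these spaces are the local models of all symplectic quotients by compact groups.

Some of them are known to be quotients of symplectic vector spaces by finite groups~\cite{GotayBos,LMS}. Farsi, Herbig and Seaton~\cite{FHS} asked when this happens for a torus. They showed that the cone $\sigma_A$ of the weight matrix $A$ has to be simplicial, and that two-dimensional toric quotients are always orbifolds. They also showed that the simplicial weight matrices $[-1,1,1]$ and $[-1,1,2]$ admit no \emph{graded regular} symplectomorphism to a finite quotient. Their obstruction, the Hilbert series of $\R[M_0]$, was not known to be preserved by more general maps, so the existence of an ordinary symplectomorphism remained undecided.

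Later work enlarged the class of representations. Herbig and Seaton~\cite{HS15} treated all circle representations. Herbig, Schwarz and Seaton~\cite{HSS15} excluded regular diffeomorphisms to finite unitary quotients for circle quotients of dimension at least four with $V^G=0$. They excluded symplectomorphisms for stable $2$-principal representations of connected groups, and regular symplectomorphisms for $2$-large representations of groups of positive dimension. For $\operatorname{SU}_2$ they settled the graded regular problem. In~\cite{HSS23} the same authors classified the quotients by groups whose identity component is a torus up to algebraic isomorphism, which answers the orbifold question for these groups and for regular maps. Each of these results restricts either the representation or the maps that are allowed.

Here we impose neither kind of restriction. Our main result (Theorem~\ref{main}) says that for every compact $G$ and every $V$ the following are equivalent:
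\begin{enumerate}\itemsep=0pt
\item $M_0$ is diffeomorphic to an orbifold near the image of the origin;
\item $M_0$ is graded regularly symplectomorphic to the quotient of a unitary representation of a finite group;
\item $V$ is polar in the sense of Dadok and Kac~\cite{DK}, and $\R[M_0]$ is integrally closed.
\end{enumerate}
The diffeomorphism in (1) need not be regular, graded or Poisson. For a torus, the conditions hold if and only if $\sigma_A$ is generated by pairwise orthogonal vectors, and $M_0$ is then a product of cones $\C/\Z_N$ (Subsection~\ref{toric}). For an action of $G$ on a manifold $Q$, the reduction of $T^*Q$ is an orbifold if and only if all slice representations of $Q$ are polar (Subsection~\ref{cotangent}). The obstructions of~\cite{HSS15} extend to arbitrary diffeomorphisms (Subsections~\ref{toric} and~\ref{further}).

The first step of the proof is that the grading of $\R[M_0]$ can be read off from the smooth structure. As a consequence, symplectomorphic linear symplectic quotients are graded regularly symplectomorphic, and the Hilbert series is a diffeomorphism invariant. Moreover, the stratification of any symplectic quotient by a compact group can be recovered without the Poisson bracket (Section~\ref{smooth}). This answers questions left open in \cite[Sections~4.1 and~5]{FHS} and \cite[Section~1]{HS14}. The rescaling limit that we use is taken from Schwarz~\cite{Sch14}, who applied it to automorphisms of GIT quotients and orbit spaces; we obtain its existence from a positivity argument. In the second step (Section~\ref{criterion}), an orbifold chart is turned into flat holomorphic coordinates, and an argument in the style of the Schwarz lemma produces a Cartan subspace.

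One would like to drop integral closedness from (3), so that $M_0$ would be an orbifold if and only if $V$ is polar. We have not been able to prove or disprove this in general. What is missing is the normality assertion in a conjecture of Bulois, Lehn, Lehn and Terpereau~\cite{BLLT}, who pose it for visible representations (see Remark~\ref{open}). It holds in the cases treated in Section~\ref{cases}, where for nonabelian groups we rely on \cite{BLLT,Mendes,Tev}. The metric version of the statement holds without exception: $V$ is polar if and only if the reduced K\"ahler metric is flat (Proposition~\ref{flat}).

\section{Basic setup}

\subsection{Background from representation theory}

Throughout, $G$ is a compact Lie group, not necessarily connected, and $V=\C^n$ is a unitary $G$-module. The scalar product is antilinear in its first argument. As in~\cite{FHS}, we put
\begin{gather*}
J_\xi(v)=\frac{\sqrt{-1}}{2}\langle v,\xi v\rangle\quad(\xi\in\g),
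\qquad
\{z_i,\cc z_j\}=\frac{2}{\sqrt{-1}}\delta_{ij},\qquad \{z_i,z_j\}=0.
\end{gather*}
The algebras $\mathcal C^\infty(M_0)$ and $\R[M_0]$ consist of the restrictions to $Z$ of invariant smooth functions and of invariant real polynomials, respectively. Brackets may be computed with any invariant extensions. We write $\rho(v)=|v|^2$ and call the image $o\in M_0$ of the origin the \emph{vertex}.

A vector $v$ lies in $Z$ if and only if $v\perp\g_\C v$. By polarization, a complex subspace $\fc\subset V$ satisfies
\begin{gather}\label{polarize}
\fc\subset Z\quad\Longleftrightarrow\quad \fc\perp\g_\C\fc .
\end{gather}
Since $\g$ acts by skew-hermitian operators, we also have
\begin{gather}\label{commutator}
\langle\xi y,\eta y'\rangle-\langle\eta y,\xi y'\rangle=\langle y,[\eta,\xi]y'\rangle
\qquad(\xi,\eta\in\g,\ y,y'\in V).
\end{gather}

Let $\pi\colon V\to V\git G_\C$ be the GIT quotient, i.e., the map dual to the inclusion of the holomorphic invariants $\C[V]^G\subset\C[V]$. The variety $V\git G_\C$ is irreducible and normal. We denote its complex dimension by $r$.

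\begin{theorem}[Kempf--Ness, see \cite{KN,Sch89}]\label{KN}
The map $\pi$ induces a homeomorphism $M_0\to V\git G_\C$. The set $Z$ consists of the vectors that have minimal length in their fibre of $\pi$, and a $G_\C$-orbit is closed if and only if it meets $Z$.
\end{theorem}

Thus $\rho$ induces a function $\rho_0$ on $V\git G_\C$, and
\begin{gather}\label{minimal}
\rho_0(\pi(v))\le|v|^2,\quad\text{with equality if and only if } v\in Z.
\end{gather}

Let $x\in Z$ have isotropy group $H=G_x$. The \emph{symplectic slice} at $x$ is the unitary $H$-module $S_x=(\g_\C x)^\perp$. With $\fc_x:=S_x^H$ we have an orthogonal decomposition of $H$-modules
\begin{gather*}
V=\g_\C x\oplus\fc_x\oplus U_x,\qquad S_x=\fc_x\oplus U_x .
\end{gather*}
We say that $x$ is \emph{principal} if $\C[U_x]^H=\C$. We will use the following standard facts.

\begin{theorem}[Luna \cite{Luna}; Sjamaar--Lerman \cite{SL}]\label{slice}\leavevmode
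\begin{enumerate}[$(i)$]\itemsep=0pt
\item The principal points are the points of $Z$ over a dense Zariski open subset of $V\git G_\C$. If $x$ is principal, then $G_\C x$ has maximal dimension among the closed orbits, and the map $\fc_x\to V\git G_\C$, $s\mapsto\pi(x+s)$, is biholomorphic near $0$. In particular, $\dim_\C\fc_x=r$.
\item Let $x$ be a point in the zero fibre of a Hamiltonian $G$-manifold. A neighborhood of $[x]$ in the symplectic quotient is symplectomorphic to a neighborhood of the vertex in the symplectic quotient of the symplectic slice at $x$ by $G_x$. Here $[x]$ corresponds to the vertex, and the orbit type stratum through $[x]$ corresponds to the $G_x$-fixed subspace.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{bracket}
For $x\in Z$ and $f,g\in\mathcal C^\infty(V)^G$, the value $\{f,g\}(x)$ can be computed from the restrictions of $f$ and $g$ to the symplectic affine subspace $x+\fc_x$.
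\end{lemma}

\begin{proof}
By \eqref{commutator}, $\langle\xi x,\eta x\rangle$ is real for $\xi,\eta\in\g$. Hence $\g_\C x=\g x\oplus\sqrt{-1}\,\g x$ is a real orthogonal sum of isotropic subspaces. The differential $df_x$ vanishes on $\g x$. It is $H$-invariant, so it also vanishes on $U_x$. The gradients of $f$ and $g$ at $x$ therefore lie in $\fc_x\oplus\sqrt{-1}\,\g x$. The second summand is isotropic and symplectically orthogonal to the first, so it does not contribute to the bracket.
\end{proof}

\subsection{Polar representations}

For $v\in V$ put $C_v=\{y\in V\mid\g_\C y\subset\g_\C v\}$. Following Dadok and Kac~\cite{DK}, we call $V$ \emph{polar} if $\dim_\C C_v=r$ for some $v$ whose $G_\C$-orbit is closed and of maximal dimension among the closed orbits. Such a $C_v$ is a \emph{Cartan subspace}. Polarity depends only on the identity component $G^0$.

We need to recognize polarity from the zero fibre alone. For Cartan subspaces the next lemma is essentially contained in \cite{DK} and \cite[Section~3]{BLLT}. We include a proof because our hypothesis is formally weaker.

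\begin{lemma}\label{section}
Every complex subspace $\fc\subset Z$ has dimension at most $r$. Suppose that $\dim_\C\fc=r$, and let $W=N_G(\fc)/Z_G(\fc)$ be the group of transformations of $\fc$ induced by $G$.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item We have $G\fc=Z$, and $\fc=\fc_x$ for every principal $x\in\fc$. Hence $\fc_x\subset Z$ for every principal $x\in Z$.
\item The group $W$ is finite, restriction gives $\C[V]^G\cong\C[\fc]^W$, and $\fc/W\to M_0$ is a homeomorphism.
\item Restriction $\R[M_0]\to\R[\fc]^W$ is an injective homomorphism of graded Poisson algebras. It identifies $\R[\fc]^W$ with the integral closure of the domain $\R[M_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{KN}, the homogeneous invariants of positive degree in $\C[V]^G$ have no common zero in $\fc\setminus\{0\}$. So $\pi|_\fc$ is finite and $\dim_\C\fc\le r$.

$(a)$ If $\dim_\C\fc=r$, the finite map $\pi|_\fc$ is onto, whence $G\fc=Z$. Let $x\in\fc$ be principal, with isotropy group $H$. By \eqref{polarize} we have $\fc\subset S_x$. If $u$ is the $U_x$-component of $y\in\fc$, then $\langle u,\xi u\rangle=\langle y,\xi y\rangle=0$ for all $\xi\in\mathfrak h$. So $u$ lies in the zero fibre of the $H$-module $U_x$. That fibre is $\{0\}$ by Theorem~\ref{KN}, because $\C[U_x]^H=\C$. Thus $\fc\subset\fc_x$, and the dimensions agree.

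$(b)$ If $x$ and $gx$ are principal points of $\fc$, then $g\fc=g\fc_x=\fc_{gx}=\fc$. Moreover, $G_x$ fixes $\fc=\fc_x$ pointwise. Hence the fibre of $\pi|_\fc$ through a principal point is a free $W$-orbit. It follows that $W$ is finite and that $\fc/W\to V\git G_\C$ is finite and birational. As the target is normal, this map is an isomorphism. The last claim follows from Theorem~\ref{KN}.

$(c)$ Restriction is injective since $G\fc=Z$. It preserves brackets at the principal points of $\fc$ by Lemma~\ref{bracket}, and these points are dense. Let $B\subset\C[\fc\times\cc\fc]^W$ be the complexification of its image. By $(b)$, $B$ contains $\C[\fc\times\cc\fc]^{W\times W}$. So $\C[\fc\times\cc\fc]$ is finite over $B$, and the fraction field of $B$ is the fixed field of a subgroup of $W\times W$ containing the diagonal. This subgroup fixes $\rho$, which is the nondegenerate pairing between $\fc$ and $\cc\fc$, so it equals the diagonal. Thus $\R[\fc]^W$ is finite over $\R[M_0]$ and has the same fraction field. Being a ring of invariants of a finite group, it is integrally closed.
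\end{proof}

\begin{proposition}\label{polarcriterion}
The module $V$ is polar if and only if $Z$ contains a complex subspace of dimension $r$. Every such subspace is a Cartan subspace.
\end{proposition}

\begin{proof}
Let $v\in Z$ and $y\in C_v$. From $\g_\C y\subset\g_\C v\perp v$ we get $y\perp\g_\C v$, and hence $y\perp\g_\C y$. Therefore $C_v\subset Z$. Since every closed orbit meets $Z$ and $C_{gv}=gC_v$ for $g\in G_\C$, this proves one implication.

Conversely, let $\fc\subset Z$ have dimension $r$, and let $x\in\fc$ be principal with isotropy group $H$. It suffices to show that $\g_\C y\subset\g_\C x$ for all $y\in\fc$. For then $\fc\subset C_x\subset Z$, and $\fc=C_x$ by Lemma~\ref{section}.

Let $\mathfrak m$ be an $H$-invariant complement of $\mathfrak h$ in $\g$. As the scalar product is real on $\g x$, we can choose a basis $\xi_1,\dots,\xi_e$ of $\mathfrak m$ such that $\xi_1x,\dots,\xi_ex$ is a unitary basis of $\g_\C x$. An element $h\in H$ acts on both bases by the same real orthogonal matrix $O_h$. Fix $y\in\fc=\fc_x$. Then $\mathfrak hy=0$, and by \eqref{polarize}
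\begin{gather}\label{TN}
\xi_ay=\sum_bT_{ba}\,\xi_bx+u_a,\qquad T_{ba}=\langle\xi_bx,\xi_ay\rangle,\quad u_a\in U_x .
\end{gather}
Let $N$ be the matrix whose columns are the $u_a$, written in a unitary basis of $U_x$. We must show that $N=0$.

By \eqref{polarize} and \eqref{commutator}, both $T$ and the Gram matrix $(\langle\xi_by,\xi_ay\rangle)=T^*T+N^*N$ are symmetric. Consequently,
\begin{gather}\label{gram}
T^*T+N^*N=TT^*+N^t\cc N .
\end{gather}
Since $H$ fixes $y$, we have $O_hT=TO_h$ and $hN=NO_h$. So for each $j\ge0$ the symmetric matrix $B_j=NT^jN^t$ satisfies $hB_jh^t=B_j$. Its complex conjugate is then the matrix of an $H$-invariant holomorphic quadratic form on $U_x$. As $x$ is principal, $B_j=0$.

It follows that the $T$-stable subspace $L=\sum_jT^j\operatorname{im}(N^t)$ of $\C^e$ lies in $\ker N$. The orthogonal projection $P$ onto $L$ thus satisfies $NP=0$, $PN^t=N^t$ and $TP=PTP$. Multiplying \eqref{gram} by $P$ and taking traces, we find
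\begin{gather*}
\|PTP\|^2=\|PT\|^2+\|N\|^2
\end{gather*}
in the Hilbert--Schmidt norm. Since $\|PTP\|\le\|PT\|$, this forces $N=0$.
\end{proof}

\section{Smooth structures and gradings}\label{smooth}

In this section we show that a diffeomorphism between singular phase spaces has a graded ``derivative'' at every point. We work with a class of spaces that includes both linear symplectic quotients and real linear orbifolds.

\subsection{Conical quotients}

\begin{definition}
Let $E$ be a finite-dimensional orthogonal $G$-module. Let $Z\subset E$ be a closed $G$-invariant set that is stable under multiplication by positive scalars and contains $E^G$. We call $X=Z/G$ a \emph{conical quotient}.
\end{definition}

We define $\mathcal C^\infty(X)$, $\R[X]$, $\rho$ and the vertex $o$ as for $M_0$. The algebra $\R[X]=\bigoplus_k\R[X]_k$ is graded because $Z$ is a cone, and $\R[X]_1$ is the dual space of $E^G$. A function on an open subset of $X$ is smooth if it locally agrees with elements of $\mathcal C^\infty(X)$.

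A \emph{diffeomorphism} is a homeomorphism that identifies the smooth functions. It is \emph{graded regular} if it also identifies the graded algebras of regular functions, and it is a \emph{symplectomorphism} if it preserves Poisson brackets. These notions agree with those of~\cite{FHS}; see \cite[Section~2]{HSS15}.

Homogeneous generators $p_1,\dots,p_k$ of $\R[E]^G$ embed $X$ as a closed subset of $\R^k$. By the theorem of Schwarz~\cite{Sch75}, every element of $\mathcal C^\infty(X)$ is a smooth function of the $p_i$. So a homeomorphism that identifies the regular functions is a diffeomorphism. By the chain rule, it is a symplectomorphism as soon as it preserves the brackets of regular functions (cf.\ the lifting theorem of~\cite{FHS}).

Let $\mathcal F^k$ be the space of germs $f$ of smooth functions at $o$ such that $|f|\le C\rho^{k/2}$ near $o$ for some constant $C$.

\begin{lemma}\label{filtration}
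Let $X$ be a conical quotient.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item If $f$ is a smooth germ with $f\ge0$ and $f(o)=0$, then $f\in\mathcal F^2$.
\item For $f\in\mathcal F^k$ the limit $\ini_k(f)(p)=\lim_{t\to0^+}t^{-k}f(tp)$ exists for all $p\in X$. The maps $\ini_k$ induce an isomorphism of graded algebras $\bigoplus_k\mathcal F^k/\mathcal F^{k+1}\cong\R[X]$.
\item If $X$ is a linear symplectic quotient, $f\in\mathcal F^k$ and $g\in\mathcal F^l$ with $k,l\ge1$, then $\{f,g\}\in\mathcal F^{k+l-2}$ and $\ini_{k+l-2}\{f,g\}=\{\ini_kf,\ini_lg\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in\mathcal C^\infty(E)^G$ represent $f$. Its homogeneous Taylor terms $F_j$ at the origin are invariant polynomials.

$(a)$ We have $F_0=0$, and $F_1$ is the scalar product with a vector $a\in E^G$. The line $\R a$ lies in $Z$, so $F$ is nonnegative on it near $0$. Hence $a=0$, and Taylor's theorem gives the estimate.

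$(b)$ If $j$ is minimal with $F_j|_Z\ne0$, then $t^{-j}f(tp)\to F_j(p)$ for all $p\in X$. So $f\in\mathcal F^k$ implies $F_j|_Z=0$ for all $j<k$. After subtracting these terms, we may assume that $F=F_k+F'$, where $F'$ has no Taylor terms of degree $\le k$. Then $\ini_k(f)=F_k|_Z$, and this vanishes exactly when $f\in\mathcal F^{k+1}$. The maps $\ini_k$ are clearly surjective and multiplicative.

$(c)$ Choose representatives of $f$ and $g$ as in $(b)$. Their bracket is the bracket of the leading terms, which is homogeneous of degree $k+l-2$, plus a term that is $O(|v|^{k+l-1})$.
\end{proof}

\subsection{The rescaling theorem}

\begin{theorem}[rescaling theorem]\label{rescale}
Let $X$ and $X'$ be conical quotients, and let $\chi$ be a diffeomorphism between neighborhoods of their vertices with $\chi(o)=o'$. Then
\begin{gather*}
\chi_0(p)=\lim_{t\to0^+}t^{-1}\chi(tp)
\end{gather*}
exists for all $p\in X$, and $\chi_0\colon X\to X'$ is a graded regular diffeomorphism. If $X$ and $X'$ are linear symplectic quotients and $\chi$ is a symplectomorphism, then so is $\chi_0$.
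\end{theorem}

\begin{proof}
Apply Lemma~\ref{filtration}$(a)$ to $\chi^*\rho'$ and to $(\chi^{-1})^*\rho$. This gives $C^{-1}\rho\le\chi^*\rho'\le C\rho$ near $o$, for some $C>0$. Hence $\chi^*$ maps $\mathcal F'^k$ onto $\mathcal F^k$ for every $k$. By Lemma~\ref{filtration}$(b)$ it induces an isomorphism of graded algebras $\lambda\colon\R[X']\to\R[X]$. For $f\in\R[X']_k$ we have
\begin{gather*}
f\big(t^{-1}\chi(tp)\big)=t^{-k}(\chi^*f)(tp)\longrightarrow\lambda(f)(p)\qquad\text{as } t\to0^+.
\end{gather*}
Homogeneous generators of $\R[X']$ define a closed embedding of $X'$. So the limit $\chi_0(p)$ exists, $\chi_0$ is continuous, and $\chi_0^*=\lambda$ on $\R[X']$. The same construction applied to $\chi^{-1}$ yields a continuous map with pullback $\lambda^{-1}$. It is inverse to $\chi_0$, because regular functions separate points. Thus $\chi_0$ is a graded regular diffeomorphism. If $\chi$ preserves brackets, then so does $\lambda$, by Lemma~\ref{filtration}$(c)$.
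\end{proof}

Suppose that a neighborhood of a point $p$ in some space is diffeomorphic to a neighborhood of the vertex in a conical quotient $Z/G\subset E/G$, with $p$ corresponding to the vertex. By Theorem~\ref{rescale}, the number
\begin{gather*}
d(p):=\dim_\R E^G=\dim_\R\R[Z/G]_1
\end{gather*}
does not depend on this model, and it is preserved by diffeomorphisms. On a symplectic quotient, $d(p)$ is the dimension of the stratum through $p$, by Theorem~\ref{slice}$(ii)$; in particular it is even. On the quotient $\R^m/\Gamma$ by a finite linear group, $d([y])=\dim(\R^m)^{\Gamma_y}$. The first part of the next corollary is a symplectic counterpart of a result of Bierstone~\cite{Bierstone} on orbit spaces.

\begin{corollary}\label{invariance}\leavevmode
\begin{enumerate}[$(a)$]\itemsep=0pt
\item A diffeomorphism between symplectic quotients of Hamiltonian manifolds by compact groups maps connected components of orbit type strata onto connected components of orbit type strata.
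\item Diffeomorphic linear symplectic quotients are graded regularly diffeomorphic, and hence have the same Hilbert series. Symplectomorphic ones are graded regularly symplectomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider a linear symplectic quotient and a point $x\in Z\setminus V^G$. The component $x_1\ne0$ of $x$ orthogonal to $V^G$ lies in $Z$, and $\g_\C x=\g_\C x_1$. Hence $V^G\oplus\C x_1\subset\fc_x$ and $d([x])>d(o)$. So $V^G$ is exactly the set on which $d$ is minimal.

By Theorem~\ref{slice}$(ii)$, in any symplectic quotient the level set of $d$ through a point therefore coincides, near that point, with its stratum. So the components of the strata are the components of the level sets of $d$, which proves $(a)$.

In $(b)$, a diffeomorphism $M_0\to M_0'$ preserves $d$, so it sends $o$ into $(V')^{G'}$. Translations by $(V')^{G'}$ are symplectomorphisms of $M_0'$. We may thus assume that $o$ is sent to $o'$, and Theorem~\ref{rescale} applies.
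\end{proof}

\begin{remark}
The introduction of~\cite{HHS} cautions that the Hilbert series is in general not invariant under regular symplectomorphisms. Such a map need not respect the grading. Up to a translation, however, it respects the filtration $\mathcal F^k$, and so the series is invariant after all.
\end{remark}

\section{The orbifold criterion}\label{criterion}

We use a weak notion of orbifold, which involves nothing but the smooth structure.

\begin{definition}
A symplectic quotient is an \emph{orbifold at} $p$ if a neighborhood of $p$ is diffeomorphic to an open subset of $\R^m/\Gamma$ for some finite group $\Gamma<\operatorname O_m$. It is an \emph{orbifold} if this holds at every point.
\end{definition}

\begin{theorem}\label{main}
Let $V$ be a unitary module of a compact Lie group $G$, with symplectic quotient $M_0$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
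\item $M_0$ is an orbifold at its vertex.
\item $M_0$ is graded regularly symplectomorphic to $\C^r/\Gamma$ for a finite group $\Gamma<\operatorname U_r$.
\item $V$ is polar and $\R[M_0]$ is integrally closed.
\end{enumerate}
If they hold and $\fc\subset Z$ is a Cartan subspace, then $\fc/W\to M_0$ is a graded regular symplectomorphism.
\end{theorem}

By Theorem~\ref{slice}$(ii)$, it follows that the symplectic quotient of any Hamiltonian $G$-manifold is an orbifold at $[x]$ if and only if the symplectic slice at $x$ satisfies (3). In that case it is a symplectic orbifold near $[x]$.

\subsection{Flat holomorphic coordinates}

We first improve a smooth orbifold chart until it respects all the structure on $M_0$.

\begin{proposition}\label{coordinates}
If $M_0$ is an orbifold at its vertex, then there are a finite group $\Gamma<\operatorname U_r$ and a graded regular symplectomorphism $\varphi\colon\C^r/\Gamma\to M_0$ such that
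\begin{gather*}
\varphi^*\rho=|w_1|^2+\dots+|w_r|^2\qquad\text{and}\qquad\varphi^*\big(\C[V]^G\big)=\C[w_1,\dots,w_r]^\Gamma .
\end{gather*}
\end{proposition}

\begin{proof}
Replacing $\Gamma$ by an isotropy group, we may assume that the orbifold chart sends vertex to vertex. Theorem~\ref{rescale} then provides a graded regular diffeomorphism $\varphi\colon\R^m/\Gamma\to M_0$. We use it to identify $\R[M_0]$ with $\R[y_1,\dots,y_m]^\Gamma$.

\emph{Step 1: the group.} The function $d$ equals $m$ on a dense open subset of $\R^m/\Gamma$, and it equals $2r$ on a dense open subset of $M_0$. Hence $m=2r$. If $\Gamma$ contained a reflection, $d$ would take the odd value $m-1$ at a generic point of its mirror. This is impossible on $M_0$. So the points of $\C^m$ with nontrivial isotropy in $\Gamma$ form a set of complex codimension at least two.

\emph{Step 2: the bracket.} The bracket of $\R[M_0]$ is a biderivation of degree $-2$. It extends uniquely to the finite extension $\R(y)$ of the field $\R(y)^\Gamma$. By uniqueness the extension is $\Gamma$-invariant, and the rational functions $\Pi_{ab}=\{y_a,y_b\}$ are homogeneous of degree zero. For invariants $f_1,\dots,f_m$ with Jacobian matrix $Df$ we have
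\begin{gather}\label{Pi}
\big(\{f_i,f_j\}\big)=Df\cdot\Pi\cdot Df^t .
\end{gather}
At a point of $\C^m$ with trivial isotropy, the $f_i$ can be chosen so that $Df$ is invertible. Then \eqref{Pi} shows that $\Pi$ is regular at that point. By Step~1 the $\Pi_{ab}$ are polynomials, and so they are constants.

Now let $x\in Z$ be principal. By Theorem~\ref{slice}$(i)$ there are $r$ elements of $\C[V]^G$ that are holomorphic coordinates on $x+\fc_x$ near $x$. Take their real and imaginary parts as the $f_i$. By Lemma~\ref{bracket} the left-hand side of \eqref{Pi} is invertible at $x$, so $\Pi$ is invertible. Thus $\Pi$ is a $\Gamma$-invariant linear symplectic structure on $\R^m$, and $\varphi$ is a symplectomorphism.

\emph{Step 3: the complex structure.} The function $\rho$ is a positive definite quadratic form on $\R^m$. By the Williamson normal form, there are complex linear coordinates $w_1,\dots,w_r$ with the standard brackets such that $\rho=\sum_j\lambda_j|w_j|^2$ with all $\lambda_j>0$. Consider the derivation $D=\frac{\sqrt{-1}}2\{\,\cdot\,,\rho\}$. It satisfies
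\begin{gather*}
Dw_j=\lambda_jw_j,\qquad D\cc w_j=-\lambda_j\cc w_j .
\end{gather*}
The group $\Gamma$ commutes with $D$, so it preserves the span of the $w_j$. As it also preserves brackets, $\Gamma<\operatorname U_r$.

On $V$, the derivation $D$ multiplies a polynomial of bidegree $(a,b)$ in $(z,\cc z)$ by $a-b$. Hence its eigenvalues on $\R[M_0]_k\otimes\C$ lie in $[-k,k]$, and the eigenspace for the eigenvalue $k$ consists of the restrictions of the holomorphic invariants of degree $k$. The nonzero invariant $\prod_{\gamma\in\Gamma}\gamma^*w_j$ has degree $|\Gamma|$ and eigenvalue $|\Gamma|\lambda_j$. Therefore $\lambda_j\le1$ for all $j$.

It follows that a homogeneous polynomial in $w,\cc w$ whose eigenvalue equals its degree involves only those $w_j$ with $\lambda_j=1$. If some $\lambda_j$ were less than $1$, all elements of $\C[V]^G$ would be constant on the $w_j$-axis, contradicting Theorem~\ref{KN}. So all $\lambda_j$ equal $1$. The eigenspace for the eigenvalue $k$ in degree $k$ is then $\C[w]^\Gamma_k$, which completes the proof.
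\end{proof}

\subsection{Construction of a Cartan subspace}

The next lemma shows that flat coordinates force equality in \eqref{minimal} along an entire slice.

\begin{lemma}\label{schwarz}
Let $x\in Z$ be principal. Suppose that $\psi$ is a holomorphic map from a neighborhood of $0$ in $\fc_x$ to $\C^r$, that $d\psi_0$ is unitary, and that $|\psi(s)|^2=\rho_0(\pi(x+s))$. Then $\fc_x\subset Z$, and $V$ is polar.
\end{lemma}

\begin{proof}
Write $\psi=\sum_{k\ge0}\psi_k$ with $\psi_k$ homogeneous of degree $k$. By hypothesis $|\psi_0|=|x|$ and $|\psi_1(s)|=|s|$. For small $s$, inequality \eqref{minimal} gives
\begin{align*}
|x|^2+|s|^2+\sum_{k\ge2}|\psi_k(s)|^2
&=\frac1{2\pi}\int_0^{2\pi}\big|\psi\big(e^{\sqrt{-1}\theta}s\big)\big|^2\,d\theta\\
&\le\frac1{2\pi}\int_0^{2\pi}\big|x+e^{\sqrt{-1}\theta}s\big|^2\,d\theta=|x|^2+|s|^2 .
\end{align*}
So equality holds, and the two continuous integrands agree for every $\theta$. By \eqref{minimal}, $x+s\in Z$ for all small $s\in\fc_x$. For any $s\in\fc_x$, the polynomial $t\mapsto J(x+ts)$ therefore vanishes identically, and so does its quadratic coefficient $J(s)$. Thus $\fc_x\subset Z$, and Proposition~\ref{polarcriterion} applies.
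\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(3)\Rightarrow(2)$: By Proposition~\ref{polarcriterion} there is a Cartan subspace $\fc\subset Z$. By Lemma~\ref{section}, the homeomorphism $\fc/W\to M_0$ induces an isomorphism of graded Poisson algebras $\R[M_0]\cong\R[\fc]^W$. This also proves the last assertion of the theorem.

$(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$: Let $\varphi$ be as in Proposition~\ref{coordinates}. The algebra $\R[M_0]\cong\R[\C^r]^\Gamma$ is integrally closed. The composite $q\colon\C^r\to M_0\to V\git G_\C$ is the algebraic quotient by $\Gamma$, and $\rho_0(q(w))=|w|^2$. Choose $w^0\in\C^r$ with trivial isotropy such that $q(w^0)=\pi(x)$ for a principal $x\in Z$. As $q$ is biholomorphic near $w^0$, there is a holomorphic map $\psi$, defined near $0\in\fc_x$, with
\begin{gather*}
\psi(0)=w^0,\qquad q(\psi(s))=\pi(x+s).
\end{gather*}
In particular, $|\psi(s)|^2=\rho_0(\pi(x+s))$.

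Let $f,g\in\C[w]^\Gamma\cong\C[V]^G$. Their restrictions to $x+\fc_x$ are $f\circ\psi$ and $g\circ\psi$. We compute $\{f,\cc g\}$ at $[x]$ once on $\C^r$ and once by Lemma~\ref{bracket}. In unitary coordinates $s_j$ on $\fc_x$, this gives
\begin{gather*}
\sum_j\frac{\partial f}{\partial w_j}(w^0)\,\cc{\frac{\partial g}{\partial w_j}(w^0)}
=\sum_j\frac{\partial(f\circ\psi)}{\partial s_j}(0)\,\cc{\frac{\partial(g\circ\psi)}{\partial s_j}(0)} .
\end{gather*}
The differentials of the invariants span the cotangent space at $w^0$. Hence $d\psi_0$ is unitary, and $V$ is polar by Lemma~\ref{schwarz}.
\end{proof}

Lemma~\ref{schwarz} also characterizes polarity by itself. The images of the principal points form the open stratum of $M_0$. It carries the reduced K\"ahler metric (see~\cite{Sj}), whose complex structure is that of $V\git G_\C$. The projection from the principal points of $Z$ is a Riemannian submersion, with horizontal space $\fc_x$ at $x$.

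\begin{proposition}\label{flat}
The module $V$ is polar if and only if the open stratum of $M_0$ is flat.
\end{proposition}

\begin{proof}
If $V$ is polar, then by Lemma~\ref{section}$(a)$ the principal points of a Cartan subspace $\fc\subset Z$ map onto the open stratum by a local isometry.

Conversely, suppose that the metric is flat, and choose isometric holomorphic coordinates $w$ near the image of a principal point $x$. The metric is a cone metric with radial function $\sqrt{\rho_0}$. So the Hessian of $\rho_0/2$ is the metric, and $|\nabla\rho_0|^2=4\rho_0$. After translating the coordinates, the first identity gives $\rho_0=|w|^2+\text{const}$, and the second shows that the constant is zero. Now Lemma~\ref{schwarz} applies to $\psi(s)=w(\pi(x+s))$.
\end{proof}

\section{Orbifold cases and counterexamples}\label{cases}

We now turn to classes of representations for which polarity alone decides the matter. It is enough to check integral closedness for $G^0$. Indeed, $\R[Z/G]$ is the ring of invariants of the finite group $G/G^0$ in $\R[Z/G^0]$, and passing to invariants preserves integral closedness.

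\subsection{Toric quotients}\label{toric}

Let $\mathbb T^\ell$ act on $\C^n$ with weight matrix $A\in\Z^{\ell\times n}$, and let $M_A$ be the symplectic quotient. As in~\cite{FHS}, put $\sigma_A=\ker(A)\cap\R^n_{\ge0}$ and $\sq(z)=(|z_1|^2,\dots,|z_n|^2)$. Then $Z=\sq^{-1}(\sigma_A)$. The holomorphic invariants are spanned by the monomials $z^v$ with $v\in\sigma_A\cap\Z^n$, so $r=\dim\sigma_A$. Note that two vectors in $\sigma_A$ are orthogonal exactly when their supports are disjoint.

\begin{theorem}\label{torus}
The quotient $M_A$ is an orbifold if and only if $\sigma_A$ is generated by pairwise orthogonal vectors. In this case, let $v_1,\dots,v_r$ be the primitive integral generators of $\sigma_A$, and let $N_k$ be the sum of the entries of $v_k$. Then $M_A$ is graded regularly symplectomorphic to
\begin{gather*}
\C/\Z_{N_1}\times\dots\times\C/\Z_{N_r}.
\end{gather*}
The same criterion, applied to the weight matrix of $G^0$, decides whether $M_0$ is an orbifold for any compact group $G$ whose identity component is a torus.
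\end{theorem}

\begin{proof}
Suppose that the representation is polar, with Cartan subspace $\fc\subset Z$. Then $\sq(\fc)=\sq(Z)=\sigma_A$. So the restrictions $l_j=z_j|_\fc$ have the property that $|l_1|^2,\dots,|l_n|^2$ span a real vector space of dimension $r$. Choose a basis $t_1,\dots,t_r$ of $\fc^*$ from among the $l_j$. The functions $|t_k|^2$ are linearly independent, so they span that space. Write $l_j=\sum_kb_{jk}t_k$. Since $|l_j|^2$ contains no mixed term $t_k\cc t_{k'}$, for each $j$ at most one $b_{jk}$ is nonzero. Hence on $\fc$ we have
\begin{gather*}
\sq=\sum_{k=1}^r|t_k|^2\,\big(|b_{1k}|^2,\dots,|b_{nk}|^2\big),
\end{gather*}
and $\sigma_A$ is generated by vectors with disjoint supports.

Conversely, suppose that the $v_k=(v_{k1},\dots,v_{kn})$ have disjoint supports. Then they generate the semigroup $\sigma_A\cap\Z^n$. The vectors $u_k=\big(\sqrt{v_{kj}/N_k}\,\big)_{j}$ are orthonormal, and
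\begin{gather*}
\sq\Big(\sum_kt_ku_k\Big)=\sum_k|t_k|^2\,\frac{v_k}{N_k}\in\sigma_A .
\end{gather*}
So their complex span $\fc$ lies in $Z$, and the representation is polar. The generator $z^{v_k}$ of the holomorphic invariants restricts to a nonzero multiple of $t_k^{N_k}$. By Lemma~\ref{section}$(b)$, $W=\prod_k\Z_{N_k}$. The algebra $\R[\fc]^W$ is generated by the real and imaginary parts of the $t_k^{N_k}$ together with the $|t_k|^2$. The latter are the restrictions of the invariants $\sum_{j\in\operatorname{supp}v_k}|z_j|^2$. Thus $\R[M_A]=\R[\fc]^W$ is integrally closed.

All assertions now follow from Theorem~\ref{main} and the remark at the beginning of this section.
\end{proof}

For $r=1$ this recovers \cite[Section~4.3]{FHS}. For regular maps, the criterion is implicit in the classification of~\cite{HSS23}. If $A=[D\mid C]$ is in the normal form for simplicial matrices of \cite[Section~3]{FHS}, with $D$ negative diagonal and $C$ nonnegative without zero rows, the criterion says that each row of $C$ has exactly one nonzero entry.

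\begin{example}
For $A=[-1,1,m]$ with $m\ge1$, the cone $\sigma_A$ is generated by $(1,1,0)$ and $(m,0,1)$, which are not orthogonal. So $M_A$ is homeomorphic to $\C^2$, but no neighborhood of its vertex is diffeomorphic to an orbifold. More generally, consider a circle with $a\ge1$ positive weights, $b\ge1$ negative weights and no zero weights. The extreme rays of $\sigma_A$ are supported on the $ab$ pairs of coordinates with weights of opposite sign. Hence $M_A$ is an orbifold if and only if $a=b=1$.
\end{example}

\subsection{Cotangent lifts}\label{cotangent}

An orthogonal $G$-module $E$ is called \emph{polar} if some subspace $\Sigma$ meets all orbits, and meets them orthogonally~\cite{Dadok}. Equivalently, the normal space $\Sigma$ to a principal orbit satisfies $\g\Sigma\perp\Sigma$. In this case, with $W=N_G(\Sigma)/Z_G(\Sigma)$, the restriction map
\begin{gather}\label{Tevelev}
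\R[E\oplus E]^G\longrightarrow\R[\Sigma\oplus\Sigma]^W
\end{gather}
is surjective. This was proved by Joseph~\cite{Joseph} for adjoint representations and by Tevelev~\cite{Tev} for symmetric spaces. The general case is \cite[Section~2]{Mendes}. Chen and Ou~\cite{ChenOu} used it to identify the reduced cotangent bundle of a polar manifold with an orbifold. The ``if'' part of the following theorem is the local form of their result, and the new part is the converse.

\begin{theorem}
The symplectic quotient of $T^*E=E\otimes\C$ is an orbifold if and only if $E$ is polar. If $G$ acts on a manifold $Q$, the symplectic quotient of $T^*Q$ at the zero level of the canonical moment map is an orbifold if and only if all slice representations of $Q$ are polar.
\end{theorem}

\begin{proof}
Let $x\in E\subset Z$ lie on a principal orbit of $E$, with normal space $\Sigma$. Then $S_x=\Sigma\otimes\C$, and $G_x$ acts trivially on it. So $x$ is principal in our sense, and $\fc_x=\Sigma\otimes\C$. By Lemma~\ref{section}$(a)$ and Proposition~\ref{polarcriterion}, $E\otimes\C$ is polar if and only if $\fc_x\subset Z$. By \eqref{polarize}, this means that $E$ is polar. In that case $\R[M_0]=\R[\fc_x]^W$ by \eqref{Tevelev}. The first claim now follows from Theorem~\ref{main}.

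The symplectic slice of $T^*Q$ at a point $q$ of the zero section is the cotangent lift of the slice representation at $q$. So the quotient is an orbifold along the image of the zero section if and only if all slice representations are polar. Being an orbifold at a point is an open condition. Scaling the fibres of $T^*Q$ induces diffeomorphisms of the quotient, and these move any given point arbitrarily close to a point in the image of the zero section. The second claim follows.
\end{proof}

By a theorem of Lytchak and Thorbergsson~\cite{LT}, the condition on the slices holds exactly when $Q/G$, with the metric induced by an invariant Riemannian metric, is a Riemannian orbifold.

\subsection{Further cases}\label{further}

Recall that $V$ is \emph{stable} if its generic $G_\C$-orbits are closed, and \emph{visible} if each fibre of $\pi$ consists of finitely many orbits. It is \emph{$2$-principal} if the vectors that do not lie over the image of a principal point form a set of complex codimension at least two.

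\begin{corollary}\label{more}\leavevmode
\begin{enumerate}[$(a)$]\itemsep=0pt
\item Every linear symplectic quotient of real dimension two is graded regularly symplectomorphic to some $\C/\Z_N$.
\item If $V$ is visible and stable with finite generic isotropy groups, then $M_0$ is an orbifold if and only if $V$ is polar.
\item If $G=\operatorname{SU}_2$, $V\neq0$ and $V^G=0$, then $M_0$ is an orbifold if and only if $V$ is one of $R_1$, $R_1\oplus R_1$, $R_2$, $R_3$, $R_4$. Here $R_k$ is the module of binary forms of degree $k$.
\item If $G^0$ acts nontrivially and $V$ is stable and $2$-principal, then $M_0$ is not an orbifold at its vertex.
\end{enumerate}
\end{corollary}

\begin{proof}
$(a)$ Here $r=1$, and any nonzero point of $Z$ spans a complex line $\fc\subset Z$. The group $W$ is cyclic, so $\R[\fc]^W$ is generated by $\rho$ and the real and imaginary parts of a holomorphic invariant. Thus $\R[M_0]=\R[\fc]^W$ (cf.\ \cite[Section~3]{BLLT}).

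$(b)$ For polar $V$ with these properties, \cite[Theorem~1.2]{BLLT} says that the complex symplectic reduction of $V\oplus V^*$ is isomorphic, by restriction, to $(\fc\oplus\fc^*)/W$. In particular, $\C[V\oplus V^*]^{G_\C}\to\C[\fc\oplus\fc^*]^W$ is onto. This map is the complexification of $\R[V]^G\to\R[\fc]^W$.

$(c)$ By \cite[Theorem~1.6]{HSS15}, these are exactly the modules that satisfy condition (2) of Theorem~\ref{main}.

$(d)$ Otherwise $V$ is polar. Take $\fc$, $x$ and $\xi_1,\dots,\xi_e$ as in the proof of Proposition~\ref{polarcriterion}. Since $V$ is stable and $G^0$ acts nontrivially, $e>0$. The determinant $\delta(y)$ of the matrix $T$ in \eqref{TN} is a homogeneous polynomial of degree $e$ on $\fc$, with $\delta(x)=1$. If $y\in\fc$ is principal, then $G_y=Z_G(\fc)=G_x$. So the vectors $\xi_ay\in\g_\C x$ are linearly independent over $\C$, and $\delta(y)\ne0$. By Lemma~\ref{section}$(b)$, the product $\prod_{w\in W}\delta\circ w$ extends to a nonconstant element of $\C[V]^G$. Its zero set is a hypersurface, no point of which lies over the image of a principal point. Hence $V$ is not $2$-principal.
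\end{proof}

Part $(d)$ contains Theorems~1.1 and~1.3 of~\cite{HSS15}. It does not require the group to be connected, the module to be $2$-large, or the map to be regular or Poisson.

\begin{remark}\label{open}
Let $V$ be polar. An invariant polynomial vanishes on $Z$ if and only if it vanishes on $\fc$. Hence $\R[M_0]\otimes\C$ is the coordinate ring of $\cc{G_\C(\fc\oplus\fc^*)}\git G_\C$, where the closure is taken in $V\oplus V^*$. The normality of this variety is one of the two assertions into which the conjecture of \cite{BLLT} is split in Section~3 of that paper. By Theorem~\ref{main}, the statement that $M_0$ is an orbifold if and only if $V$ is polar is equivalent to this normality for all polar modules. We do not know a polar module for which it fails.
\end{remark}

\end{document}
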